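# The Hodge–Newton reducible Harris–Viehmann formula via non-compact level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hong's theorem that the cohomology of a Hodge–Newton reducible Rapoport–Zink space of Hodge type is parabolically induced. We divide the parabolic tower by the whole unipotent radical. The quotient is an affine-space bundle over the Levi tower. Passing to it does not change homology, because a surjective endomorphism of a noetherian module is injective. The argument works in each degree and for every Hodge–Newton reducible local Shimura datum.

## 1. Introduction

### The theorem

Fix primes $\ell\ne p$ and put $C=\mathbb C_p$. Let $(G,b,\mu)$ be a local Shimura datum: $G$ is connected reductive over $\mathbb Q_p$, $\mu$ is minuscule, and $[b]\in B(G,\mu)$. Let $E$ be the reflex field, let $J=J_b(\mathbb Q_p)$, and let $(M_{G,K})_K$ be the tower of local Shimura varieties over $C$.

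For a smooth separated rigid space $Z$ over $C$ of pure dimension $n$, write
$$H_i(Z)=H_c^{2n-i}\bigl(Z,\overline{\mathbb Q}_\ell(n)\bigr).$$
For a smooth $\overline{\mathbb Q}_\ell$-representation $\rho$ of $J$, put
$$A_G^{i,j}(\rho)=\varinjlim_K\operatorname{Ext}^j_J\bigl(H_i(M_{G,K}),\rho\bigr),\qquad H^\bullet(G)_\rho=\sum_{i,j}(-1)^{i+j}A_G^{i,j}(\rho).$$
Ext is taken in smooth representations. The alternating sum is formed for admissible $\rho$, and is the virtual representation studied in [RV, Ho].

Let $P=LU$ be a proper parabolic subgroup, with Levi factor $L$ and unipotent radical $U$. We assume that the datum is *Hodge–Newton reducible* for $P$ and $L$:

- **(HN1)** $b\in L(\breve{\mathbb Q}_p)$, $\mu$ factors through $L$, and $[b]\in B(L,\mu)$.
- **(HN2)** The weights of $\mu$ on $\operatorname{Lie}U$ are $\le 0$.
- **(HN3)** $J\subset L(\breve{\mathbb Q}_p)$, so that the two data have the same group $J$.

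**Theorem.** *For every smooth representation $\rho$ of $J$ and all $i,j$, there is an isomorphism of representations of $G(\mathbb Q_p)\times W_E$*
$$A_G^{i,j}(\rho)\;\cong\;\operatorname{Ind}_{P(\mathbb Q_p)}^{G(\mathbb Q_p)}A_L^{i,j}(\rho),$$
*where induction is unnormalised. In particular, for admissible $\rho$,*
$$H^\bullet(G)_\rho=\operatorname{Ind}_{P(\mathbb Q_p)}^{G(\mathbb Q_p)}H^\bullet(L)_\rho ,$$
*and this virtual representation contains no supercuspidal representation of $G(\mathbb Q_p)$.*

Hong's theorem is the last assertion for $p>2$ and unramified data of Hodge type. Section 6 matches his conventions with ours, including the sign in (HN2).

### Previous results

The formula is a case of the Harris–Viehmann conjecture [RV, §8]. The first result of this kind is Boyer's [Bo]. There have since been two approaches.

The first uses integral models. Mantovan [Ma] and Shen [Sh1] treated EL and PEL cases, using formal moduli of filtered $p$-divisible groups and auxiliary spaces over which the filtration on the $p^m$-torsion splits. Hong [Ho] treated Hodge type by embedding into the EL case and lifting Hodge–Newton filtrations with tensors. Nair and Zhou [NZ] extended this method to a class of abelian type data.

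The second uses diamonds at infinite level. Hansen [Ha] treated $\mathrm{GL}_n$. Gaisin and Imai [GI] treated general groups, up to a character twist. Hamann and Imai [HI, §4.2] determined that character, corrected a twist in [Ha], and obtained the formula in the derived category for quasi-split groups and their extended pure inner forms. This approach computes the compactly supported cohomology and dualizing complexes of Banach–Colmez spaces, together with the action of $J$ on them.

### What is new

The contribution is the proof; the statement is essentially known from [HI]. Both earlier approaches introduce a parabolic tower and analyse the fibres of its map to the Levi tower. Section 4 makes that analysis unnecessary. We *enlarge* the level to a non-compact group $K_LU(\mathbb Q_p)$, at which the fibres are ordinary affine spaces.

The proof needs no integral model of the parabolic tower, no deformation theory and no reduction to the EL case. It also needs no Banach–Colmez spaces and no computation of a modulus character. We take cohomology only of smooth rigid spaces.

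Two ingredients have precedents, and both are proved below. The geometry in Proposition 1 is known in various forms from [Ha], [GI] and [Ch, §3]. Our use of noetherianity is modelled on Boyer's lemma that a unipotent radical acts trivially on admissible representations of a parabolic [Bo], and on its extension by Ito and Mieda [IM, Proposition 5.24].

## 2. Standard facts

None of the following facts involves Hodge–Newton reducibility.

**(A) The curve** ([FF], [FS, Chapters II–III]). An affinoid perfectoid $S$ over $C$ has a Fargues–Fontaine curve $X_S$ with a divisor $\infty$. The completed ring along $\infty$ is $B_{\rm dR}^+$. Let $\xi$ generate the ideal of $\infty$, and put $B_{\rm dR}=B_{\rm dR}^+[1/\xi]$.

For a linear algebraic group $G'$ over $\mathbb Q_p$, an element $b\in G'(\breve{\mathbb Q}_p)$ defines a $G'$-bundle $\mathcal E_b$ on $X_S$. A section $x$ of the sheaf $\mathrm{Gr}_{G'}=G'(B_{\rm dR})/G'(B_{\rm dR}^+)$ defines a modification $\mathcal E^{G'}_x$ of $\mathcal E_b$ at $\infty$. This construction commutes with homomorphisms of groups. For $G'=\mathbb G_m$ and $x=\xi^{-m}$, the modification has degree $m-v_p(b)$.

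We have $H^0(X_S,\mathcal O)=\underline{\mathbb Q_p}(S)$, and every class in $H^1(X_S,\mathcal O)$ vanishes pro-étale locally on $S$ [FS, Proposition II.2.5]. If $S$ is a geometric point, we regard $X_S$ as a scheme. It is a complete curve, so a globally generated line bundle has degree $\ge0$, and is trivial if its degree is $0$.

**(B) Local Shimura varieties** ([SW, Lectures 19 and 22–24], where our $\mu$ is called $\mu^{-1}$). Let $Q\subset G_C$ be the parabolic whose Lie algebra is the sum of the $\mu$-weight spaces of weight $\geq0$. The stabiliser of $x_0=\mu(\xi)^{-1}\in\mathrm{Gr}_G$ in $G(B_{\rm dR}^+)$ consists of the elements that reduce into $Q$ modulo $\xi$. The orbit of $x_0$ is thus the flag variety $\mathcal F_G=G_C/Q$.

The geometric points $x$ at which $\mathcal E^G_x$ is trivial form an open subspace $Y_G\subset\mathcal F_G$. The trivialisations form a pro-étale $G(\mathbb Q_p)$-torsor $M_G\to Y_G$, and $M_{G,K}=M_G/K$.

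In general, given a pro-étale torsor under a locally profinite group over a rigid space, its quotient by any open subgroup is a rigid space, separated and étale over the base [Sc, §§10, 15].

**(C) Homology** ([Hu1, Chapters 6–7], [Hu2]). A quasi-compact smooth separated rigid space over $C$ has finite cohomology modulo $\ell^m$ and satisfies Poincaré duality. Consequently
$$H_i(Z)=\varinjlim_V H_i(V)=\varinjlim_V H^i(V,\overline{\mathbb Q}_\ell)^\vee, \tag{1}$$
where $V$ runs through the quasi-compact opens of $Z$. Hence $H_i$ is covariant, turns disjoint unions into direct sums, and has Mayer–Vietoris sequences. A finite étale surjection $Z'\to Z$ is surjective on $H_i$. If it is Galois with group $\Gamma$, then $H_i(Z)=H_i(Z')_\Gamma$.

A locally trivial $\mathbb A^d$-bundle $Z'\to Z$ induces an isomorphism on $H_i$. Indeed, by (1) and Mayer–Vietoris we may assume that $Z$ is quasi-compact and the bundle is trivial. Then $Z'$ is an increasing union of products of $Z$ with closed polydiscs, and each of these has the same cohomology as $Z$ [dJvdP, §6].

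**(D) Finiteness.** The smooth $J$-representation $H_i(M_{G,K})$ is finitely generated [FS, Theorem IX.3.1], hence noetherian [Be, Remarque 3.12]. This is the usual reason that $H^\bullet(G)_\rho$ is defined; compare [RV, Proposition 6.1].

## 3. The parabolic tower

### Roots

Choose a maximal torus $T\subset L_{\overline{\mathbb Q}_p}$ through which $\mu$ factors. Choose positive roots for $L$ that make $\mu$ dominant, and declare the roots in $\mathfrak g/\mathfrak p$ to be positive as well. By (HN2), $\mu$ is dominant for $G$.

Let $\chi$ be the character of $P$ on $\det(\mathfrak g/\mathfrak p)$. It is defined over $\mathbb Q_p$. It vanishes on the simple coroots of $L$ and is positive on the other simple coroots. If $\mu'\ne\mu$ is an $L$-dominant Weyl conjugate of $\mu$, then
$$\langle\chi,\mu'\rangle<\langle\chi,\mu\rangle. \tag{2}$$
Indeed, $\mu'$ is not $G$-dominant, so $\langle\alpha,\mu'\rangle<0$ for some simple root $\alpha$ outside $L$. Then $\langle\chi,\mu'\rangle<\langle\chi,s_\alpha\mu'\rangle\le\langle\chi,\mu\rangle$.

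### Three orbits

For $G'\in\{G,P,L\}$, let $\mathcal F_{G'}\subset\mathrm{Gr}_{G'}$ be the $G'(B_{\rm dR}^+)$-orbit of $x_0$. The group $G'$ is smooth, and $G'(B_{\rm dR})\cap G(B_{\rm dR}^+)=G'(B_{\rm dR}^+)$. So (B) gives $\mathcal F_{G'}=G'_C/(G'_C\cap Q)$. The homomorphisms $G\leftarrow P\to L$ induce
$$\mathcal F_G\hookleftarrow\mathcal F_P\xrightarrow{\ q\ }\mathcal F_L .$$

The left map is an open immersion, since $\mathfrak p+\operatorname{Lie}Q=\mathfrak g$ by (HN2). The map $q$ is $L$-equivariant, and its fibre over $x_0$ is $U_C/(U_C\cap Q)\cong\mathbb A^d$. Since $L_C\to\mathcal F_L$ has Zariski-local sections, $q$ is a locally trivial $\mathbb A^d$-bundle.

Let $M_P$ be the sheaf of pairs consisting of $x\in\mathcal F_P$ and a trivialisation of $\mathcal E_x^P$. Extension of structure group gives $P(\mathbb Q_p)$-equivariant maps
$$M_G\longleftarrow M_P\longrightarrow M_L. \tag{3}$$

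These maps also commute with $J$ and $W_E$. For $J$ this follows from (HN3).

An element $w\in W_E$ acts by changing the $C$-structure of $S$. This leaves $X_S$ and $\infty$ unchanged, and replaces $(b,\mu)$ by $(\sigma^n(b),w\mu)$ for some $n$. One then identifies $\mathcal E_{\sigma^n(b)}$ with $\mathcal E_b$ by iterating $b:\mathcal E_{\sigma(b)}\xrightarrow{\sim}\mathcal E_b$, which is an isomorphism of $L$-bundles. The cocharacter $w\mu$ is $G$-conjugate to $\mu$ and satisfies (HN2). Its $L$-dominant conjugate is therefore $G$-dominant, and so equals $\mu$. Thus the $L$-datum also has reflex field $E$, and the same rule defines compatible actions of $W_E$ on all three terms of (3).

**Proposition 1.** *We have $Y_G=q^{-1}(Y_L)$, and $M_P$ is a pro-étale $P(\mathbb Q_p)$-torsor over this space.*

*Proof.* Let $x$ be an $S$-point of $q^{-1}(Y_L)$. Pro-étale locally on $S$, the bundle $\mathcal E^L_{q(x)}$ is trivial, so $\mathcal E_x^P$ comes from a $U$-bundle. The group $U$ is a successive extension of copies of $\mathbb G_a$, and $H^1(X_S,\mathcal O)$ vanishes locally. Hence $\mathcal E_x^P$ is locally trivial. The automorphism sheaf of the trivial $P$-bundle is $\underline{P(\mathbb Q_p)}$, by (A). So $M_P$ is a $P(\mathbb Q_p)$-torsor over $q^{-1}(Y_L)$, and $q^{-1}(Y_L)\subset Y_G$.

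Conversely, let $x$ be a geometric point of $Y_G$, with curve $X$. By the Bruhat decomposition, $x$ is represented by $g\mu'(\xi)^{-1}$, where $g\in P(B_{\rm dR}^+)$ and $\mu'$ is an $L$-dominant Weyl conjugate of $\mu$. This representative lies in $P(B_{\rm dR})$, so it defines a reduction $\mathcal P$ of $\mathcal E_x^G$ to $P$. Since $\mathcal E_x^G$ is trivial, $\mathcal P$ is the pullback of $G\to G/P$ along a morphism
$$f:X\to G/P .$$

The anticanonical bundle of $G/P$ is very ample, and its pullback is $\chi_*\mathcal P$. By (HN1), $v_p(\chi(b))=\langle\chi,\mu\rangle$. So (A) gives
$$0\le\deg\chi_*\mathcal P=\langle\chi,\mu'\rangle-\langle\chi,\mu\rangle .$$
By (2), $\mu'=\mu$. Hence $x\in\mathcal F_P$ and $\mathcal P=\mathcal E_x^P$.

The globally generated line bundle $\chi_*\mathcal P$ now has degree $0$, so it is trivial. The projective coordinates of $f$ therefore lie in $H^0(X,\mathcal O)=\mathbb Q_p$. Thus $f$ is constant, with value in $(G/P)(\mathbb Q_p)=G(\mathbb Q_p)/P(\mathbb Q_p)$. It follows that $\mathcal E^P_x$ is trivial. So is $\mathcal E^L_{q(x)}$, which means that $q(x)\in Y_L$. ∎

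An equivariant map of torsors is an isomorphism. So (3) identifies $M_P\times^{P(\mathbb Q_p)}G(\mathbb Q_p)$ with $M_G$, and $M_P/U(\mathbb Q_p)$ with $q^*M_L$.

Put $M_{P,K}=M_P/K$ for every open subgroup $K\subset P(\mathbb Q_p)$, compact or not. For compact open subgroups $K\subset G(\mathbb Q_p)$ and $K_L\subset L(\mathbb Q_p)$, the two identifications give
$$M_{G,K}=\coprod_{g\in P(\mathbb Q_p)\backslash G(\mathbb Q_p)/K}M_{P,\;P(\mathbb Q_p)\cap gKg^{-1}}, \tag{4}$$
$$M_{P,\,K_LU(\mathbb Q_p)}=M_{L,K_L}\times_{\mathcal F_L}\mathcal F_P. \tag{5}$$
The union in (4) is finite, and its $g$-th term is embedded by $m\mapsto mg$.

By (4) and (D), $H_i(M_{P,K'})$ is a smooth noetherian $J$-representation when $K'=P(\mathbb Q_p)\cap K$. Every compact open subgroup of $P(\mathbb Q_p)$ contains such a $K'$ with finite index. By (C), the same conclusion therefore holds at every compact open level.

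## 4. Passing to non-compact level

Consider compact open subgroups $K_0=K_LU_0$ of $P(\mathbb Q_p)$, where $K_L\subset L(\mathbb Q_p)$ and $U_0\subset U(\mathbb Q_p)$ are compact open and $K_L$ normalises $U_0$. They form a basis of neighbourhoods of $1$: any compact open $K'$ contains $(K'\cap L(\mathbb Q_p))(K'\cap U(\mathbb Q_p))$.

**Proposition 2.** *The map $H_i(M_{P,K_0})\to H_i(M_{L,K_L})$ is an isomorphism.*

*Proof.* Choose a $\mathbb Q_p$-rational central cocharacter $\lambda$ of $L$ with strictly positive weights on $\operatorname{Lie}U$. Put $z=\lambda(p)^{-N}$, with $N>0$ large enough that $zU_0z^{-1}\supset U_0$. The groups
$$K_n=z^nK_0z^{-n}=K_L\cdot z^nU_0z^{-n}$$
increase, and their union is $K_\infty=K_LU(\mathbb Q_p)$. Write $Z_n=M_{P,K_n}$ for $n\le\infty$. Our map is induced by
$$Z_0\to Z_1\to Z_2\to\cdots\to Z_\infty\to M_{L,K_L}.$$

*Step 1: $H_i(Z_n)\to H_i(Z_{n+1})$ is an isomorphism.* It is surjective, since $Z_n\to Z_{n+1}$ is a finite étale surjection. Translation by $z^{-1}$ is a $J$-equivariant isomorphism $Z_n\cong Z_{n+1}$. So the map is a surjection between isomorphic noetherian $J$-representations. Such a surjection is injective, because the kernels of the powers of a surjective endomorphism must stabilise.

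*Step 2: $\varinjlim_nH_i(Z_n)=H_i(Z_\infty)$.* Let $V\subset Z_0$ be a quasi-compact open. For $n\le\infty$, let $V_n$ be its image in $Z_n$. This is a quasi-compact open, and it is the quotient of $V$ by the étale equivalence relation $R_n=V\times_{Z_n}V$.

The space $R_\infty$ is quasi-compact, since $Z_\infty$ is separated. The $R_n$ with $n<\infty$ are increasing open subspaces of $R_\infty$. They cover it, because the geometric fibres of $Z_n\to Y_G$ are $P(\mathbb Q_p)/K_n$ and $K_\infty=\bigcup K_n$. Hence $R_n=R_\infty$, and so $V_n\cong V_\infty$, for large $n$.

As $V$ varies, the $V_n$ are cofinal among the quasi-compact opens of $Z_n$, because $Z_0\to Z_n$ is open and surjective. By (1),
$$\varinjlim_nH_i(Z_n)=\varinjlim_V\varinjlim_nH_i(V_n)=\varinjlim_VH_i(V_\infty)=H_i(Z_\infty).$$

*Step 3: $H_i(Z_\infty)\to H_i(M_{L,K_L})$ is an isomorphism.* By (5), $Z_\infty\to M_{L,K_L}$ is a base change of $q$. It is therefore a locally trivial $\mathbb A^d$-bundle, and (C) applies. ∎

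**Example.** Take the ordinary datum for $\mathrm{GL}_2$, with $K_0=P(\mathbb Z_p)$ and $[K_1:K_0]=p$. Each component of $Z_0$ is a Serre–Tate disc $|t-1|<1$. The transition maps are $t\mapsto t^p$, and the map to $Z_\infty$ is the logarithm onto $\mathbb A^1$.

## 5. Proof of the theorem

Fix $i,j,\rho$. For $G'\in\{G,P,L\}$, put
$$A_{G'}=\varinjlim_K\operatorname{Ext}^j_J\bigl(H_i(M_{G',K}),\rho\bigr),$$
with $K$ running through the compact open subgroups of $G'(\mathbb Q_p)$. This is a smooth representation of $G'(\mathbb Q_p)$ with a commuting action of $W_E$. The coefficients have characteristic zero, so the statement on Galois covers in (C) gives
$$A_{G'}^K=\operatorname{Ext}^j_J\bigl(H_i(M_{G',K}),\rho\bigr). \tag{6}$$

The maps (3) induce $P(\mathbb Q_p)\times W_E$-equivariant maps
$$A_G\xrightarrow{\ r\ }A_P\longleftarrow A_L .$$
The right-hand map is an isomorphism by Proposition 2. The left-hand map gives a $G(\mathbb Q_p)\times W_E$-equivariant map
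$$A_G\to\operatorname{Ind}_{P(\mathbb Q_p)}^{G(\mathbb Q_p)}A_P,\qquad a\mapsto\bigl(g\mapsto r(ga)\bigr).$$
On $K$-invariants this is
$$A_G^K\to\prod_{g\in P(\mathbb Q_p)\backslash G(\mathbb Q_p)/K}A_P^{\,P(\mathbb Q_p)\cap gKg^{-1}},$$
which is an isomorphism by (4) and (6). Hence $A_G\cong\operatorname{Ind}_{P(\mathbb Q_p)}^{G(\mathbb Q_p)}A_L$.

Taking alternating sums gives the formula for $H^\bullet(G)_\rho$. Finally, a representation parabolically induced from a proper Levi subgroup has no supercuspidal subquotient [BZ, §2.4]. ∎

## 6. Hong's formulation

Let $p>2$, and let the datum be unramified of Hodge type.

**The spaces.** Hong uses Kim's towers $\mathrm{RZ}^K_{G,b}$ [Ki]. For every unramified datum of Hodge type, this tower is isomorphic to the tower in (B). See [Sh2, Theorem 1.1 and §5], and [SW, Lecture 24] for $\mathrm{GL}_n$.

The isomorphism sends a $p$-divisible group $\mathcal X$ to the modification $T_p\mathcal X\otimes\mathcal O\to\mathcal E(\mathcal X)$. The level structure trivialises the source, and the framing quasi-isogeny identifies the target with $\mathcal E_b$. On both sides, $G(\mathbb Q_p)$ acts through the first identification and $J$ through the second. The Rapoport–Zink descent datum changes the framing by a power of the Frobenius isogeny, which on isocrystals is the iterate of $b$ used in Section 3. So all three actions agree, and
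$$H^\bullet(\mathrm{RZ}^\infty_{G,b})_\rho=H^\bullet(G)_\rho,\qquad H^\bullet(\mathrm{RZ}^\infty_{L,b})_\rho=H^\bullet(L)_\rho .$$
Hong's normalisation of $\mu$ differs from ours by a Frobenius twist, which does not affect (HN1)–(HN3).

**The hypotheses.** Hong assumes $b\in L(\breve{\mathbb Z}_p)\mu(p)L(\breve{\mathbb Z}_p)$. This gives (HN1) by Mazur's inequality.

Condition (HN3) is the hypothesis on $J_b$ in [Ho, Conjecture 4.1.3], of which his theorem is a case. It is needed to use the same $\rho$ on both sides. It holds when $\nu_b$ has no zero weight on $\operatorname{Lie}U$, since $J$ centralises $\nu_b$. For $\mathrm{GL}_n$ it says that the contact points of the two polygons are break points of the Newton polygon.

**The sign.** Hong words the inequality in (HN2) as "non-negative", so we specify which of the two opposite parabolics is meant. With our signs, $\mu$ has weights $0$ and $-1$ on the lattice that trivialises the Tate module. Then (HN2) makes $P$ the stabiliser of the Hodge–Newton filtration of the Tate module. This is the parabolic from which Hong induces [Ho, §§4.2.4–4.2.5], and it is also the one in [HI].

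The choice is forced. For the ordinary datum of $\mathrm{GL}_2$, take a character $\rho=\theta_1\otimes\theta_2$ with $\theta_1\ne\theta_2$. Then $H^\bullet(L)_\rho=\rho$ as a representation of $L(\mathbb Q_p)$. Its unnormalised inductions from the two Borel subgroups have different cuspidal supports, so the formula cannot also hold for the opposite parabolic.

The theorem of Section 1 therefore contains Hong's theorem, for all admissible $\rho$ and with the action of the full Weil group $W_E$.
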